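\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator*{\Res}{Res}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\rLi}{\overleftarrow{\Li}}
\allowdisplaybreaks[1]

\begin{document}
\title[A closed parity formula for multiple polylogarithms]{A closed parity formula for multiple polylogarithms, and a converse}
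\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine every coefficient in Panzer's parity theorem for multiple polylogarithms: up to sign, each is a single product of binomial coefficients. Unlike Umezawa's explicit formula, ours has no reciprocal arguments in the terms of lower depth. It holds for all integer indices and, for positive indices, has a regularized version at every point of $(\CC^{\times})^{d}$. We also extend Umezawa's formula to complex indices, and we find all complex indices for which a parity reduction exists. Apart from a trivial family, they are exactly the integer ones.
\end{abstract}
\maketitle

\section{Introduction}
Let $\bs=(s_1,\dots,s_d)$ and $\ba=(\alpha_1,\dots,\alpha_d)$ be complex tuples with $\Re\alpha_j>-1$. The multiple polylogarithm with index $\bs$ and shift $\ba$ is
\[\Li_{\bs}(\bz;\ba)\coloneqq\sum_{0<m_1<\dots<m_d}\ \prod_{j=1}^{d}\frac{z_j^{m_j}}{(m_j+\alpha_j)^{s_j}}.\]
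It has depth $d$ and weight $|\bs|\coloneqq s_1+\dots+s_d$. Summing over $0<m_1\le\dots\le m_d$ instead gives $\Li^{\star}_{\bs}(\bz;\ba)$. We omit $\ba$ when it is zero. Write $z_{a,b}\coloneqq z_a\cdots z_b$. Both series extend holomorphically to the region where no $z_{j,d}$ lies in $\RR_{\ge1}$, and we always mean this branch. For $S\subset\CC$, let $\cD^{d}(S)$ be the set of $\bz\in\CC^d$ with $z_{a,b}\notin S$ for all $a\le b$.

The parity theorem for multiple zeta values (\cite{IKZ}, \cite{T}) reduces $\Li_{\bk}(1,\dots,1)$ to lower depth when $|\bk|+d$ is odd. Panzer \cite{P} traced it back to a functional equation relating $\bz$ and $1/\bz\coloneqq(1/z_1,\dots,1/z_d)$. With the Bernoulli polynomials $B_l$ and the principal logarithm, put
\[\cB_l(z)\coloneqq\frac{(2\pi i)^l}{l!}B_l\left(\frac12+\frac{\log(-z)}{2\pi i}\right).\]
For an interval $I\subset\{1,\dots,d\}$, put $z_I\coloneqq\prod_{j\in I}z_j$ and $k_I\coloneqq\sum_{j\in I}k_j$. By a \emph{Panzer monomial} of depth $h$ we mean a product
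\[\prod_{j=1}^{d}\cB_{l_j}(z_{j,d})\prod_{p=1}^{r}\Li_{\mathbf{n}^{(p)}}(\bz^{(p)}),\qquad(\bz^{(1)},\dots,\bz^{(r)})=(z_{I_1},\dots,z_{I_h}),\]
where $l_j\ge0$, the $\mathbf{n}^{(p)}$ are nonempty tuples of positive integers, and $I_1<\dots<I_h$ are disjoint nonempty intervals. Its weight is $\sum l_j+\sum|\mathbf{n}^{(p)}|$.

\begin{theorem}[Panzer {\cite[Theorem 2.5]{P}}]\label{th:P}
Let $\bk\in\ZZ_{>0}^d$. On $\cD^d(\RR_{\ge0})$, the function $\Li_{\bk}(\bz)-(-1)^{d+|\bk|}\Li_{\bk}(1/\bz)$ is a $\ZZ$-linear combination of Panzer monomials of weight $|\bk|$ and depth less than $d$.
\end{theorem}

Panzer gave an algorithm for this combination, and formulas for $d\le3$. Hirose \cite{H} found an explicit parity formula for multiple zeta values of any depth, and Umezawa \cite{U} lifted it to multiple polylogarithms. To quote the result, let a subscript $[m,n]$ mean that the index, the argument and the shift are restricted to the positions $m,\dots,n$; the value is $1$ if $m>n$. In $\rLi$, all three tuples are reversed. A superscript $a$ denotes the coefficient of $\xi^a$ for the shift $(\xi,\dots,\xi)$.

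\begin{theorem}[Umezawa {\cite[Theorem 4]{U}}]\label{th:U}
Let $\bk\in\ZZ_{>0}^d$. On $\cD^d(\RR_{\ge0})$,
\begin{align*}
(-1)^d\Li^{\star}_{\bk}(\bz)-(-1)^{|\bk|}\Li_{\bk}(1/\bz)
&=\sum_{0\le m<n\le d}\ \sum_{\substack{a+b+l=k_n\\a,b,l\ge0}}(-1)^{m+b+k_{[n+1,d]}}\cB_l(z_{m+1,d})\\
&\qquad\times\Li^{\star}_{[1,m]}(\bz)\,\rLi{}^{a}_{[m+1,n-1]}(\bz)\Li^{b}_{[n+1,d]}(1/\bz).
\end{align*}
\end{theorem}

Umezawa also proved a regularized version on $\cD^d(\RR_{\ge0}\setminus\{1\})$. Since then, Li and Xu \cite{LX} have obtained regularized parity formulas at roots of unity by contour integration, and Xu \cite{X} has allowed shifts there. All these results concern positive integer indices. Like the inversion formula of Goncharov \cite[Section 2.6]{G}, they keep reciprocal arguments in the terms of lower depth, so they lead to the coefficients in Theorem \ref{th:P} only through a recursion.

We have two aims: to compute these coefficients, and to decide for which complex indices a parity theorem exists. We use $\binom ab=a(a-1)\cdots(a-b+1)/b!$ for $b\ge0$ and $\binom ab=0$ for $b<0$, whatever the sign of $a$.

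\begin{definition}
A \emph{diagram} $D$ for $\bk\in\ZZ^d$ consists of
\begin{itemize}
\item a possibly empty set of disjoint nonempty intervals in $\{1,\dots,d\}$, the \emph{blocks}, each cut into nonempty intervals, its \emph{cells};
\item an integer $n_I\ge k_I$ for each cell $I$;
\item integers $l_1,\dots,l_d\ge0$, with $l_j=0$ if $j-1$ and $j$ lie in the same block;
\end{itemize}
subject to $\sum_jl_j+\sum_In_I=|\bk|$. Listing the cells of each block from left to right, put
\[M_D(\bz)\coloneqq\prod_{j=1}^d\cB_{l_j}(z_{j,d})\prod_{\text{blocks }J}\Li_{(n_I)_{I\subset J}}\bigl((z_I)_{I\subset J}\bigr),\qquad
c_D\coloneqq\prod_{\text{cells }I}\binom{-k_I}{n_I-k_I}\prod_{j=2}^d\beta_j.\]
Here $e_j\coloneqq\sum_{m\ge j}(l_m-k_m)+\sum_{I\subset[j,d]}n_I$ and
\[\beta_j\coloneqq\begin{dcases}
1&\text{if $j-1$ and $j$ lie in the same block},\\
(-1)^{e_j}\binom{l_j-1}{e_j}&\text{if $j-1$ lies in no block},\\
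(-1)^{e_j}\binom{l_j-1}{l_j-1-e_j}&\text{if $j-1$ is the last element of a block}.
\end{dcases}\]
\end{definition}

\begin{theorem}\label{th:closed}
Let $\bk\in\ZZ^d$. On $\cD^d(\RR_{\ge0})$,
\begin{equation}\label{eq:closed}
(-1)^{d+|\bk|}\Li_{\bk}(1/\bz)=\sum_Dc_DM_D(\bz),
\end{equation}
where $D$ runs over the finitely many diagrams for $\bk$. Exactly one diagram with $d$ cells has $c_D\ne0$, and it contributes $\Li_{\bk}(\bz)$. If $\bk\in\ZZ_{>0}^d$, then the $M_D$ are linearly independent, and \eqref{eq:closed} is the unique expansion of its left-hand side in Panzer monomials.
\end{theorem}

For instance, $\bk=(1,2)$ gives
\begin{align*}
-\Li_{1,2}(1/\bz)&=\Li_{1,2}(\bz)+\Li_3(z_1z_2)-\Li_3(z_1)-2\Li_3(z_2)-2\cB_3(z_2)\\
&\quad+\cB_1(z_1z_2)\bigl(\Li_2(z_1)+\Li_2(z_2)+\cB_2(z_2)\bigr)+\bigl(\cB_2(z_2)-\cB_2(z_1z_2)\bigr)\Li_1(z_1),
\end{align*}
in agreement with the example in the introduction of \cite{P}.

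The restriction on $\bz$ can be removed. For $\bk\in\ZZ_{>0}^d$ and $\bz\in(\CC^\times)^d$, there are unique polynomials $\cL^{\pm}_{\bk;\bz}(T)$ with
\begin{equation}\label{eq:reg}
\Li_{\bk}(z_1,\dots,z_{d-1},z_de^{\pm i\varepsilon})=\cL^{\pm}_{\bk;\bz}\bigl(-\log(1-e^{\pm i\varepsilon})\bigr)+O(\varepsilon^{1/2})\qquad(\varepsilon\downarrow0).
\end{equation}

\begin{theorem}\label{th:torus}
Let $\bk\in\ZZ_{>0}^d$ and $\bz\in(\CC^\times)^d$, and let $\lambda\colon\CC[T]\to\CC$ be linear with $\lambda(1)=1$. Define $M_D^{\lambda}(\bz)$ by replacing each factor $\Li_{\mathbf n}(\boldsymbol w)$ of $M_D(\bz)$ with $\lambda(\cL^+_{\mathbf n;\boldsymbol w})$, and by taking $\log(-w)=\log w-\pi i$ for $w>0$. Then
\[(-1)^{d+|\bk|}\lambda\bigl(\cL^-_{\bk;1/\bz}(T-\pi i)\bigr)=\sum_Dc_DM^{\lambda}_D(\bz).\]
\end{theorem}

On $\cD^d(\RR_{\ge0}\setminus\{1\})$, both $\cL^{\pm}$ equal the shuffle regularization polynomial \cite[Section 3.3]{U}. There $\lambda(P)=P(0)$ gives the shuffle regularized values, and $\lambda(P)=(\rho^{-1}P)(0)$, with the map $\rho$ of \cite{IKZ}, gives the stuffle regularized values.

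We turn to complex indices. Assume $0\le\Re\alpha_j<1$, and choose $\tau$ with $\max_j\Re\alpha_j<\tau<1$. Let $\cH$ be the contour that ascends the line $\Re\xi=1-\tau$ from infinity, passes horizontally above $0$ and all the $-\alpha_j$, and descends the line $\Re\xi=-\tau$ to infinity. We take $-\pi/2<\arg(\xi+\alpha_j)<3\pi/2$, write $\ba+\xi\coloneqq(\alpha_j+\xi)_j$, and put
\begin{equation}\label{eq:K}
K_w(\xi)\coloneqq\frac{\pi(-w)^{\xi}}{\sin\pi\xi},\qquad\text{so that}\qquad K_w(\xi)=\sum_{l\ge0}\cB_l(w)\xi^{l-1}\quad(0<|\xi|<1).
\end{equation}

\begin{theorem}\label{th:complex}
Let $\bs\in\CC^d$, and let $\ba$ be as above. On $\cD^d(\RR_{\ge0})$,
\begin{align*}
&(-1)^d\Li^{\star}_{\bs}(\bz;\ba)-e^{-\pi i|\bs|}\Li_{\bs}(1/\bz;-\ba)=\sum_{0\le m<n\le d}(-1)^me^{-\pi i(s_{n+1}+\dots+s_d)}\Li^{\star}_{[1,m]}(\bz;\ba)\\
&\qquad\times\frac1{2\pi i}\int_{\cH}\frac{K_{z_{m+1,d}}(\xi)}{(\xi+\alpha_n)^{s_n}}\,\rLi_{[m+1,n-1]}(\bz;\ba+\xi)\Li_{[n+1,d]}(1/\bz;-\ba-\xi)\,d\xi.
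\end{align*}
\end{theorem}

For $d=1$ and $\ba=0$, this is an integral form of Jonqui\`ere's formula \cite{J}. For $\bs\in\ZZ^d$, each integral is the sum of the residues at $0$ and $-\alpha_n$, and the case $\bs\in\ZZ_{>0}^d$, $\ba=0$ is Theorem \ref{th:U}. At $\bz=(1,\dots,1)$, functional equations in $\bs$ involving confluent hypergeometric functions were given by Matsumoto \cite{M} in depth two and by Yokoi \cite{Y} in higher depth.

In general the integrals cannot be replaced by finite expressions of lower depth, even if this is understood very generously.

\begin{definition}
Consider germs of holomorphic functions of $y=(\log z_1,\dots,\log z_d)\in\CC^d$. A germ is \emph{degenerate} if it equals $g\circ\ell$, where $\ell\colon\CC^d\to\CC^{d-1}$ is linear and surjective, and $g$ continues analytically along every path in the complement of some proper closed analytic subset of $\CC^{d-1}$. A germ is \emph{reducible} if it is a polynomial in degenerate germs whose coefficients are meromorphic on $\CC^d$.
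\end{definition}

Multiple polylogarithms of depth less than $d$, with any complex indices and with multiplicatively independent monomials as arguments, are degenerate by Lemma \ref{le:cont} below. So are Hurwitz zeta functions whose parameter is a linear form in $y$.

\begin{theorem}\label{th:converse}
Let $\bs\in\CC^d$ and $c\in\CC$. The germ of $\Li_{\bs}(\bz)-c\Li_{\bs}(1/\bz)$ at a point of $\cD^d(\RR_{\ge0})$ is reducible if and only if
\begin{enumerate}
\item[(i)] $\bs\in\ZZ^d$ and $c=(-1)^{d+|\bs|}$, or
\item[(ii)] $s_j\in\ZZ_{\le0}$ for some $j$.
\end{enumerate}
\end{theorem}

Case (ii) is trivial, in that each of the two terms is then reducible by itself. The theorem says nothing about reductions with non-monomial arguments. For positive integer indices, the relations modulo lower depth among formal multiple polylogarithms with monomial arguments are described in \cite{CRR}.

Sections \ref{se:closed}, \ref{se:torus}, \ref{se:complex} and \ref{se:converse} contain the proofs of Theorems \ref{th:closed}, \ref{th:torus}, \ref{th:complex} and \ref{th:converse}, respectively. Theorems \ref{th:P} and \ref{th:U} are not used.

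\section{Proof of Theorem \ref{th:closed}}\label{se:closed}
We work with two-sided sums, as do Goncharov \cite{G}, Bouillot \cite{B} and Hirose \cite{H}, and integrate them against a trigonometric kernel, as in \cite{FS}, \cite{LX} and \cite{X}. We then remove the reciprocal arguments by a recursion modelled on the Birkhoff decomposition of \cite{CK}, arranged so that each monomial is produced only once.

\subsection{Outline of proof of Theorem \ref{th:closed}}
For later use we allow $\bs$ and $\ba$ to be as in Theorem \ref{th:complex}. Let $\bz\in\cD^d(\RR_{\ge0})$. Define upper unitriangular matrices $A,C,R$, with rows and columns numbered $0,\dots,d$, by
\begin{align*}
A_{ab}(\xi)&\coloneqq e^{-\pi i(s_{a+1}+\dots+s_b)}\Li_{[a+1,b]}(1/\bz;-\ba-\xi),\\
C_{ab}(\xi)&\coloneqq\rLi_{[a+1,b]}(\bz;\ba+\xi),\qquad R_{ab}(\xi)\coloneqq(-1)^{b-a}\Li^{\star}_{[a+1,b]}(\bz;\ba+\xi).
\end{align*}
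They are holomorphic on the strip $-\tau\le\Re\xi\le1-\tau$. Let $X(\xi)$ have the entries $X_{j-1,j}=(\xi+\alpha_j)^{-s_j}$ and zeros elsewhere, and put $U\coloneqq C(1+X)A$. We need two lemmas, whose proofs are postponed.

\begin{lemma}\label{le:key}
We have $RC=1$. If $a<b$ and $x$ lies in the region enclosed by $\cH$, then
\[\int_{\cH}K_{z_{a+1,b}}(\xi-x)U_{ab}(\xi)\,d\xi=0.\]
\end{lemma}

\begin{lemma}\label{le:indep}
The Panzer monomials are linearly independent over $\CC$ on each component of $\cD^d(\RR_{\ge0})$.
\end{lemma}

Take $\bs=\bk\in\ZZ^d$ and $\ba=0$, and regard all entries as Laurent series at $x=0$. Write $A_j\coloneqq A_{j-1,d}$ and $U_j\coloneqq U_{j-1,d}$, so that $A_{d+1}=U_{d+1}=1$. The last column of $RU=(1+X)A$ says that
\begin{equation}\label{eq:Phi}
\Phi_j\coloneqq A_j-U_j=-x^{-k_j}A_{j+1}+\sum_{m=j}^dR_{j-1,m}U_{m+1}\qquad(1\le j\le d).
\end{equation}
Put $(Q_j\varphi)(x)\coloneqq\Res_{\xi=0}K_{z_{j,d}}(\xi-x)\varphi(\xi)$. Then $Q_jA_j=0$ because $A_j$ is holomorphic, and $Q_jU_j=-U_j$ by Lemma \ref{le:key} and the residue theorem. Hence
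\begin{equation}\label{eq:rec}
U_j=Q_j\Phi_j,\qquad A_j=(1+Q_j)\Phi_j.
\end{equation}
For $e\in\ZZ$, equation \eqref{eq:K} gives
\begin{equation}\label{eq:Q}
\begin{aligned}
Q_jx^e&=\sum_{l\ge0}(-1)^{e+l}\binom{l-1}{-e-1}\cB_l(z_{j,d})x^{e+l},\\
(1+Q_j)x^e&=\sum_{l\ge0}(-1)^{e+l}\binom{l-1}{e+l}\cB_l(z_{j,d})x^{e+l}.
\end{aligned}
\end{equation}
To pass from the first line to the second, note that the two binomial coefficients agree for $l\ge1$. The term $l=0$ of the first line is $-x^e$ for $e<0$ and $0$ otherwise, while that of the second is $x^e$ for $e\ge0$ and $0$ otherwise. Also, grouping equal summation variables in $\Li^\star$ and expanding in $x$, we find
\begin{equation}\label{eq:R}
R_{j-1,m}=(-1)^{m-j+1}\sum\Li_{(n_I)}\bigl((z_I)\bigr)\prod_I\binom{-k_I}{n_I-k_I}x^{n_I-k_I},
\end{equation}
where the sum is over all ways of cutting $[j,m]$ into cells $I$ and all $n_I\ge k_I$.

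Now expand $A_1$ by using \eqref{eq:rec} and \eqref{eq:Phi} alternately. On reaching $\Phi_j$, there are two possibilities.
\begin{itemize}
\item We take the term $-x^{-k_j}A_{j+1}$. We then declare that $j$ lies in no block. The next operator is $1+Q_{j+1}$.
\item We take $R_{j-1,m}U_{m+1}$ and one term of \eqref{eq:R}. We then declare $[j,m]$ a block, with these cells and these $n_I$. The next operator is $Q_{m+1}$.
\end{itemize}
The process stops at position $d+1$, where no operator occurs. From the operator at position $j$ we take the term $l=l_j$ of \eqref{eq:Q}. The exponent of $x$ just after this operator has acted is $e_j$. Thus the choices that contribute to the constant term are those with $e_1=0$, and they correspond bijectively to the diagrams for $\bk$. The operator at a position $j\ge2$ contributes $\beta_j\cB_{l_j}(z_{j,d})$. The first operator contributes $\binom{l_1-1}{0}\cB_{l_1}(z_{1,d})=\cB_{l_1}(z_{1,d})$. The remaining signs multiply to $(-1)^d$. Since $A_1(0)=(-1)^{|\bk|}\Li_{\bk}(1/\bz)$, this proves \eqref{eq:closed}.

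In a diagram with $d$ cells, all $l_j$, all $n_I-k_I$ and hence all $e_j$ vanish. If there are two or more blocks, then $c_D$ has a factor $\binom{-1}{-1}=0$. If there is one block, then $c_DM_D=\Li_{\bk}(\bz)$. Finally, for positive $\bk$, different diagrams give different Panzer monomials, so the last assertion of the theorem follows from Lemma \ref{le:indep}.

\subsection{Proof of Lemma \ref{le:key}}
Put $E_\sigma(v)\coloneqq v^{\sigma-1}/\Gamma(\sigma)$. If all $\Re s_j>0$, then summing geometric series gives
\begin{equation}\label{eq:int}
\Li_{\bs}(\bz;\ba)=\int_{\RR_{>0}^d}\prod_{j=1}^dE_{s_j}(v_j)e^{-\alpha_jv_j}\frac{q_j}{1-q_j}\,dv_j,\qquad q_j\coloneqq z_{j,d}e^{-v_j-\dots-v_d}.
\end{equation}
The same holds for $\Li^\star$ with $q_1$ in place of $q_1\cdots q_d$ in the numerator. These integrals are holomorphic for $z_{j,d}\notin\RR_{\ge1}$ and $\Re\alpha_j>-1$. They are bounded for $\bz$ in a compact set and $\Re\alpha_j\ge-1+\delta$. The operator $z_j\partial_{z_j}+\alpha_j$ lowers $s_j$ by one. We thus obtain the continuation for every $\bs$, with at most polynomial growth in $\ba$. In particular, $A$ and $C$ grow at most polynomially in the strip.

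Let $X_m$ have the entries $z_j^m(m+\alpha_j+\xi)^{-s_j}$ at the positions $(j-1,j)$ and zeros elsewhere. For small $\bz$,
\[R=(1+X_1)^{-1}(1+X_2)^{-1}\cdots,\qquad C=\cdots(1+X_2)(1+X_1).\]
Hence $RC=1$ for small $\bz$, and then on the whole star-shaped domain $\cD^d(\RR_{\ge1})$.

Let $W\coloneqq\operatorname{diag}(1,z_{1,1},\dots,z_{1,d})$ and $\Re\xi=-\tau$. Separating the terms whose smallest summation variable is $1$, we get
\[W^{-1}A(\xi+1)W=(1+X(\xi))A(\xi),\qquad C(\xi)=W^{-1}C(\xi+1)(1+X(\xi+1))W.\]
In the first identity we used $(\xi+\alpha_j)^{-s_j}=e^{-\pi is_j}(-\xi-\alpha_j)^{-s_j}$. These identities hold for small $1/\bz$ and small $\bz$ respectively, and extend to $\cD^d(\RR_{\ge0})$ in the same way. Together they give $W^{-1}U(\xi+1)W=U(\xi)$. In other words, $wU_{ab}(\xi+1)=U_{ab}(\xi)$ for $w=z_{a+1,b}$.

Since $K_w(\xi+1)=wK_w(\xi)$, the integrand of the lemma has equal values at $\xi$ and $\xi+1$ when $\Re\xi=-\tau$. It is holomorphic in the part of the strip above $\cH$, and it decays exponentially because $|\arg(-w)|<\pi$. We may therefore replace $\cH$ by the two full vertical lines, whose contributions cancel. \qed

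\subsection{Proof of Lemma \ref{le:indep}}
This fact is pointed out in \cite[Section 2]{P}; we include a proof by power series. Each component accumulates at $\bz=0$. The products $\prod_j\cB_{l_j}(z_{j,d})$ form a basis of the polynomials in the $\log(-z_{j,d})$, and these logarithms are algebraically independent over the convergent power series in $\bz$. So it suffices to treat the monomials with all $l_j=0$.

Such a monomial is specified by intervals $I_1<\dots<I_h$, exponents $n_1,\dots,n_h$, and the set $P$ of those $q$ for which $I_q$ and $I_{q+1}$ belong to the same factor. It equals $\sum\prod_qz_{I_q}^{m_q}m_q^{-n_q}$, summed over positive $m_q$ with $m_q<m_{q+1}$ for $q\in P$. In a nontrivial relation, choose a system $(I_q)$ that occurs and has maximal $h$. Then choose a minimal $P$ occurring with this system. Let $m_1,\dots,m_h$ be distinct positive integers such that $m_q<m_{q+1}$ exactly when $q\in P$.

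If a term of the relation contains $\prod_qz_{I_q}^{m_q}$, then its intervals refine the $I_q$, and so equal them. Its set is then contained in $P$, and so equals $P$. We obtain a nontrivial linear relation among the functions $\prod_qm_q^{-n_q}$ on a Zariski dense set of tuples $(m_q)$, which is impossible. \qed

\section{Proof of Theorem \ref{th:torus}}\label{se:torus}
Following \cite[Section 3]{U}, we take limits one variable at a time.

First we justify \eqref{eq:reg}. Consider $\Li_{\bk}(z_1,\dots,z_{d-1},z_dv)$ for $v$ near $1$ with $\pm\Im v>0$. Its derivative is $1/v$ or $z_d/(1-z_dv)$ times a function of the same kind and of lower weight. By induction, it is a polynomial in $\log(1-v)$ whose coefficients are holomorphic at $v=1$. This gives \eqref{eq:reg}.

Write down \eqref{eq:closed} at the point $(z_je^{i\varepsilon_j})_j$, which lies in $\cD^d(\RR_{\ge0})$ for small $\varepsilon_j>0$. Suppose that we have already set $\varepsilon_1=\dots=\varepsilon_{j-1}=0$ and replaced the factors of the blocks ending before $j$ by their values $\lambda(\cL^+)$. Keep $\varepsilon_{j+1},\dots,\varepsilon_d$ fixed, let $\varepsilon_j\downarrow0$, and put $T=-\log(1-e^{i\varepsilon_j})$.

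The factor of a block ending at $m>j$ is holomorphic at $\varepsilon_j=0$, since $\varepsilon_m>0$ keeps all products ending at position $m$ away from $\RR_{\ge0}$. The same is true of the left-hand side if $j<d$. The factors $\cB_l$ extend holomorphically to $\varepsilon_j=0$, and for $j=d$ their limits follow our convention for $\log(-w)$. Each diagram has at most one block ending at $j$, and \eqref{eq:reg} applies to its factor. If $j=d$, it also applies to the left-hand side, with $-\log(1-e^{-i\varepsilon_d})=T-\pi i+O(\varepsilon_d)$.

So each side is a polynomial in $T$, with coefficients independent of $\varepsilon_j$, plus $O(\varepsilon_j^{1/2})$. As $|T|\to\infty$, the two polynomials coincide. Applying $\lambda$ completes step $j$, and step $d$ yields the theorem. \qed

\section{Proof of Theorem \ref{th:complex}}\label{se:complex}
Apply Lemma \ref{le:key} with $x=0$ to $U=CA+CXA$. The matrix $CA$ is holomorphic in the strip, where $K_w$ has only the pole $0$, with residue $1$. Hence
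\[(CA)_{md}(0)=-\sum_{n=m+1}^d\frac1{2\pi i}\int_{\cH}K_{z_{m+1,d}}(\xi)\,C_{m,n-1}(\xi)(\xi+\alpha_n)^{-s_n}A_{nd}(\xi)\,d\xi\]
for $m<d$. On the other hand, $A=R\cdot CA$ gives
\[R_{0d}(0)-A_{0d}(0)=-\sum_{m=0}^{d-1}R_{0m}(0)\,(CA)_{md}(0).\]
Substituting the first equation into the second proves the theorem. \qed

\section{Proof of Theorem \ref{th:converse}}\label{se:converse}
The proof compares the monodromy of $F\coloneqq\Li_{\bs}(\bz)-c\Li_{\bs}(1/\bz)$ with that of a reducible germ. The loops we use are iterated commutators, as in the usual construction of Brunnian links.

\subsection{Outline of proof of Theorem \ref{th:converse}}
We state three lemmas, deduce the theorem, and then prove the lemmas.

\begin{lemma}\label{le:cont}
For every $\bs\in\CC^d$, the function $\Li_{\bs}(\bz)$ of $y$ continues along every path on which no $z_{a,b}$ equals $1$.
\end{lemma}

In case (i), Theorem \ref{th:closed} and Lemma \ref{le:cont} show that $F$ is reducible. If $s_j=0$, then the sum over $m_j$ is geometric, and expresses $\Li_{\bs}(\bz)$ through multiple polylogarithms of depth $d-1$ with coefficients rational in $z_j$. Reducibility is preserved by $\partial/\partial y_j$ and by $y\mapsto-y$, so $F$ is reducible in case (ii) as well.

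From now on we assume that no $s_m$ lies in $\ZZ_{\le0}$. Write $y_m=x_m-x_{m+1}$, where $x_1,\dots,x_{d+1}$ are determined up to a common translation. Fix $j$ with $0\le j<d$. We vary $u\coloneqq x_{j+1}$, starting from a base point $u_0$, and keep the other $x_m$ fixed. For $m\ne j+1$ put $\Sigma_m\coloneqq x_m+2\pi i\ZZ$, and let $\Sigma$ be the union of these sets.

The condition $\bz\in\cD^d(\RR_{\ge0})$ says only that the $\Im x_m$ are distinct modulo $2\pi$. An expression of $F$ as a reducible germ can be continued to every point of the same component outside a proper analytic subset. We may therefore arrange that
\[\Re x_m<0\quad(m\le j),\qquad\Re u_0=0,\qquad\Re x_m>0\quad(m\ge j+2),\]
and that the base point is generic, meaning that it avoids countably many nowhere dense closed sets. In particular, we require that a line through two points from different sets $\Sigma_m$ contains no third point of $\Sigma$.

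Let $Z\subset\CC\setminus\{u_0\}$ be closed and discrete. The group $\pi_1(\CC\setminus(\Sigma\cup Z),u_0)$ acts on the germs that continue along all paths in $\CC\setminus(\Sigma\cup Z)$; we multiply loops as operators. For $P\subset\Sigma$, let $N(P)$ be the normal subgroup generated by the meridians of the points of $P$. If a germ continues along all paths outside a closed discrete set disjoint from $P$, then $N(P)$ fixes it. By normality, the space of germs fixed by $N(P)$ is stable under all loops. Put
\[H_-\coloneqq\bigcap_{m\le j}N(\Sigma_m),\qquad H_+\coloneqq\bigcap_{m\ge j+2}N(\Sigma_m).\]

\begin{lemma}\label{le:split}
If $F$ is reducible, then for a suitable $Z$ it is a finite sum $\sum_\nu f_\nu g_\nu$, where $H_-$ fixes each $f_\nu$ and $H_+$ fixes each $g_\nu$. If $j=0$, then $H_+$ fixes $F$.
\end{lemma}

\begin{lemma}\label{le:mono}
The following hold for every $Z$.
\begin{enumerate}
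\item If $j=0$ and $H_+$ fixes $F$, then $ce^{\pi i(|\bs|-d)}=1$.
\item If $j>0$, $c\ne0$ and $s_1+\dots+s_j\notin\ZZ$, then the matrix $\bigl((\kappa-1)(\kappa'-1)F\bigr)_{\kappa\in H_-,\,\kappa'\in H_+}$ has infinite rank over the field of meromorphic germs at $u_0$.
\end{enumerate}
\end{lemma}

Suppose that $F$ is reducible. The case $j=0$ gives $ce^{\pi i(|\bs|-d)}=1$. The germ $\overline{F(\bar y)}$ is also reducible, and belongs to the pair $(\bar{\bs},\bar c)$. Hence $ce^{-\pi i(|\bs|-d)}=1$ too. It follows that $|\bs|\in\ZZ$ and $c=(-1)^{d+|\bs|}$. For $j>0$, Lemma \ref{le:split} gives
\[(\kappa-1)(\kappa'-1)F=\sum_\nu\bigl((\kappa'-1)f_\nu\bigr)\bigl((\kappa-1)g_\nu\bigr),\]
which is a matrix of finite rank. So $s_1+\dots+s_j\in\ZZ$ for every $j$, and (i) holds.

\subsection{Proof of Lemmas \ref{le:cont} and \ref{le:split}}
Put $h_m^+(w)\coloneqq1/(e^{w-x_m}-1)$ and $h_m^-(w)\coloneqq1/(1-e^{x_m-w})$. The poles of both functions are the points of $x_m+2\pi i\ZZ$; they are simple, with residue $1$.

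\begin{proof}[Proof of Lemma \ref{le:cont}]
Since $\partial/\partial y_m$ lowers $s_m$ by one, we may assume that all $\Re s_m>1$. Normalize $x_{d+1}=0$. By \eqref{eq:int},
\[\Li_{\bs}(\bz)=\int_{w_1>\dots>w_d>w_{d+1}=0}\ \prod_{m=1}^dE_{s_m}(w_m-w_{m+1})h_m^+(w_m)\,dw_m.\]
Let the $x_m$ move smoothly, staying distinct modulo $2\pi i$. Extend this motion to a smooth $2\pi i$-periodic isotopy of the $w$-plane that fixes $0$ and is the identity for large $|\Re w|$. Apply the isotopy to every $w_m$. Distinct points remain distinct, so the powers are defined by continuity, and no $w_m$ meets a pole of $h_m^+$. By Cauchy's theorem, the integrals over the deformed chains provide the continuation.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:split}]
Let $f=g\circ\ell$ be one of the degenerate germs in the expression of $F$, and let $Z_f$ be the preimage under $\ell$ of the exceptional set of $g$. The forms $u-x_m$ with $m\ne j+1$ are coordinates on $\CC^d$, so one of them is nonzero on $\ker\ell$. Fix such an $m$. The proper subset $Z_f$ is invariant under translation by $\ker\ell$, so it contains none of the hyperplanes $u-x_m\in2\pi i\ZZ$. Thus a generic $u$-line meets $Z_f$ in a closed discrete set disjoint from $\Sigma_m$.

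Let $Z$ consist of these finitely many discrete sets and the poles of the coefficients. Then $N(\Sigma_m)$ fixes $f$. In each monomial of the expression, collect the factors with $m\le j$ into $f_\nu$. Collect the other factors and the coefficient into $g_\nu$. For $j=0$ this gives $f_\nu=1$.
\end{proof}

\subsection{Iterated Euler transforms}
Let $S_1,\dots,S_r$ be distinct sets among the $\Sigma_m$, and let $\sigma_1,\dots,\sigma_r$ have real part greater than $1$. If $S_a=\Sigma_m$, let $h_a$ be $h_m^+$ or $h_m^-$. Put
\[I_p^\sigma\varphi(u)\coloneqq\int_p^uE_\sigma(u-w)\varphi(w)\,dw,\]
where the path is straight and $\arg(u-w)=\arg(u-p)$. For $p\in S_a$, define
\[J_p\coloneqq I_p^{\sigma_r}h_r\cdots I_p^{\sigma_{a+1}}h_{a+1}E_{\sigma_a}(u-p).\]
Each operator acts on everything to its right. When all the $h_a$ are of type $h^-$, we also define $J_{-\infty}\coloneqq I_{-\infty}^{\sigma_r}h_r\cdots I_{-\infty}^{\sigma_1}h_1$, with horizontal paths and $\arg(u-w)=0$.

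\begin{lemma}\label{le:euler}
Let $p\in S_a$ and $S_{>a}\coloneqq S_{a+1}\cup\dots\cup S_r$.
\begin{enumerate}
\item The function $J_p$ is $(u-p)^{\sigma_a+\dots+\sigma_r-1}$ times a function holomorphic off the rays $q+\RR_{\ge0}(q-p)$, $q\in S_{>a}$. Across the ray starting at $q$, it jumps by a constant multiple of $J_q$. For $q\in S_{a+1}$, the constant is $\pm2\pi iE_{\sigma_a}(q-p)$.
\item The function $J_p$ continues along all paths avoiding $\{p\}\cup S_{>a}$. A loop with winding number $0$ around $p$ changes any branch of $J_p$ by a linear combination of branches of the $J_q$ with $q\in S_{>a}$.
\item The function $J_{-\infty}$ is holomorphic off the rays $q+\RR_{\ge0}$, $q\in S_1\cup\dots\cup S_r$. Across such a ray it jumps by a constant multiple of $J_q$. For $q\in S_1$, the constant is $\pm2\pi i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\varphi_a=E_{\sigma_a}(u-p)$ and $\varphi_b=I_p^{\sigma_b}(h_b\varphi_{b-1})$ for $b>a$. The first claim of (1) follows inductively from the substitution $w=p+v(u-p)$, $0\le v\le1$.

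Let $q\in S_b$ with $b>a$. By genericity, $\varphi_{b-1}$ is holomorphic along the open ray from $p$ through $q$. When $u$ approaches this ray beyond $q$, the path defining $\varphi_b$ passes on one side or the other of the pole $q$. By the residue theorem, the two boundary values differ by $\pm2\pi i\,\varphi_{b-1}(q)E_{\sigma_b}(u-q)$. Moreover, $\varphi_b$ is bounded near $q$, because $\Re\sigma_b>1$. For $e>b$, the function $h_e$ has no pole on the ray. By dominated convergence, $\varphi_e$ then has continuous boundary values, and its jump is $I_q^{\sigma_e}$ applied to $h_e$ times the jump of $\varphi_{e-1}$. So $J_p$ jumps by $\pm2\pi i\,\varphi_{b-1}(q)J_q$. This proves (1). The same argument with $p=-\infty$ and $\varphi_0=1$ proves (3).

The jump is holomorphic near the open ray beyond $q$. By Morera's theorem, $J_p$ continues across that ray, acquiring the jump as an additional term. After a small deformation, a path crosses the rays only finitely often. Hence (2) follows by descending induction on $a$.
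\end{proof}

Choose $p_a\in S_a$ for $1\le a\le r$. Let $\gamma$ be a path that leads from $u_0$ to a point near $p_1$ and then follows the segments $p_1p_2,\dots,p_{r-1}p_r$, bypassing each $p_a$ on a small arc. Let $\mu_a$ be the meridian that follows $\gamma$ until it is near $p_a$, circles $p_a$ clockwise, and returns. Deforming $\gamma$ slightly and shrinking the circles makes these loops meridians in $\CC\setminus(\Sigma\cup Z)$ without changing their classes in $\CC\setminus\Sigma$. We do this tacitly, also for translates of the loops.

Regard $J_{p_a}$ as a germ at $u_0$ by continuing a local branch at $p_a$ backwards along $\gamma$. By Lemma \ref{le:euler}(1), $(\mu_{a+1}-1)J_{p_a}$ is a nonzero multiple of $E_{\sigma_a}(p_{a+1}-p_a)J_{p_{a+1}}$. Therefore
\begin{equation}\label{eq:Pi}
\Pi\coloneqq(\mu_r-1)\cdots(\mu_2-1)J_{p_1}=\text{const}\cdot E_{\sigma_r}(u-p_r)\prod_{a=1}^{r-1}E_{\sigma_a}(p_{a+1}-p_a).
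\end{equation}
The constant is a product of factors $\pm2\pi i$ and of factors coming from the choices of arguments. It is nonzero, it does not depend on the types of the $h_a$, and it does not change when the $x_m$ move slightly. Define
\[\omega_1\coloneqq\mu_1,\qquad\omega_a\coloneqq\omega_{a-1}^{-1}\mu_a\omega_{a-1}\mu_a^{-1}.\]
Then $\omega_a\in N(p_1)\cap\dots\cap N(p_a)$.

\begin{lemma}\label{le:comm}
Let $G$ be a germ, and put $G_a\coloneqq(\mu_a-1)\cdots(\mu_1-1)G$. If $N(p_1)$ fixes both $(\mu_a-1)G$ and $G_a$ for $2\le a\le r$, then $(\omega_r-1)G=G_r$.
\end{lemma}
\begin{proof}
Assume that $(\omega_{a-1}-1)G=G_{a-1}$. The element $\omega_{a-1}\in N(p_1)$ fixes $\mu_a^{-1}G-G$, so $\omega_{a-1}\mu_a^{-1}G=\mu_a^{-1}G+G_{a-1}$. Applying $\mu_a$ gives $G+\mu_aG_{a-1}=\omega_{a-1}G+G_a$. Applying $\omega_{a-1}^{-1}$, which fixes $G_a$, gives $\omega_aG=G+G_a$.
\end{proof}

\subsection{Proof of Lemma \ref{le:mono}}
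In Steps 1--3 we assume that all $\Re s_m>1$. Let $t\in\Sigma_{d+1}$ be the point for which $u_0$ lies in the strip $V\coloneqq\{0<\Im(u-t)<2\pi\}$. Put $\theta\coloneqq\sum_{m>j}(s_m-1)$ and
\begin{align*}
L^+(w)&\coloneqq\Li_{s_1,\dots,s_j}(z_1,\dots,z_{j-1},e^{x_j-w}),\\
L^-(w)&\coloneqq\Li_{s_1,\dots,s_j}(1/z_1,\dots,1/z_{j-1},e^{w-x_j}),
\end{align*}
with $L^\pm=1$ if $j=0$. By Lemma \ref{le:cont}, both functions continue along all paths avoiding $\Sigma_1\cup\dots\cup\Sigma_j$. Let $\Omega\coloneqq\{w\mid\Re w>\Re x_m\text{ for all }m\le j\}$. The function $L^+$ is holomorphic and $2\pi i$-periodic on $\Omega$. Let $L_0^-$ be the continuation of $L^-$ to $\Omega$ from the line $\Im w=\Im t$, and put $L_n^-(w)\coloneqq L_0^-(w+2\pi in)$.

\textbf{Step 1.} Use the previous subsection with
\[(S_1,\dots,S_r)=(\Sigma_{d+1},\dots,\Sigma_{j+2}),\qquad(\sigma_1,\dots,\sigma_r)=(s_d,\dots,s_{j+1}).\]
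Write $J_p^\pm$ for $J_p$ when all the $h_a$ are of type $h^\pm$. In \eqref{eq:int}, substitute $w_m=t+(v_m+\dots+v_d)$ for the argument $\bz$, and $w_m=t-(v_m+\dots+v_d)$ for the argument $1/\bz$. Integrating over $w=w_{j+1}$ last, we obtain
\begin{equation}\label{eq:Cauchy}
F=\int_t^{t+\infty}\frac{L^+(w)J_t^+(w)}{e^{w-u}-1}\,dw-ce^{-\pi i\theta}\int_{t-\infty}^t\frac{L^-(w)J_t^-(w)}{e^{u-w}-1}\,dw.
\end{equation}
Here $\arg(w-t)$ is $0$ in the first integral and $\pi$ in the second. In particular, $F$ is holomorphic for $u\in V$.

Take $p_1=t$ and $p_a\in S_a\cap V$ for $a\ge2$, and take $\gamma$ inside $V\cap\Omega$. Then $\mu_2,\dots,\mu_r$ fix $F$, $L^+$ and $L_0^-$. The loop $\mu_1$ crosses the first path of \eqref{eq:Cauchy} downwards and then the second path upwards. The jump formula for Cauchy integrals gives
\[(\mu_1-1)F=2\pi i\bigl(e^{-2\pi i\theta}L^+J_t^+-ce^{-\pi i\theta}L_0^-J_t^-\bigr),\qquad0<\arg(u-t)<\pi.\]
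For $a\ge2$, the germ $(\mu_a-1)\cdots(\mu_1-1)F$ is a linear combination of $L^+J_{p_a}^+$ and $L_0^-J_{p_a}^-$, and so $N(t)$ fixes it. Put $\kappa_0'\coloneqq\omega_r\in H_+$. Lemma \ref{le:comm} and \eqref{eq:Pi} give the case $n=0$ of the identity
\begin{equation}\label{eq:right}
(\kappa_n'-1)F=\bigl(L^+-ce^{\pi i\theta}L_n^-\bigr)\Pi_n',\qquad\Pi_n'=\text{const}\cdot\prod_{m>j}E_{s_m}(y_m+2\pi i\nu_{m,n}),
\end{equation}
where the constant is nonzero and $\nu_{m,n}\in\ZZ$.

\textbf{Step 2.} For $n>0$, let $\kappa_n'$ be the loop that descends from $u_0$ to $u_0-2\pi in$, follows the translate of $\kappa_0'$ by $-2\pi in$, and returns. It lies in $H_+\cap N(t-2\pi in)$. The descent crosses translates of the second path of \eqref{eq:Cauchy} only. It therefore turns $F$ into $F(u+2\pi in)$ plus multiples of branches of $L_m^-(u)J_t^-(u+2\pi im)$ with $0\le m<n$. These additional terms are fixed by $N(t-2\pi in)$, by Lemma \ref{le:euler}(2). So \eqref{eq:right} for $n$ is obtained from the case $n=0$ by replacing $u$ with $u+2\pi in$.

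\textbf{Step 3.} Let $j>0$. Now use $(S_a,\sigma_a,h_a)=(\Sigma_a,s_a,h_a^-)$ for $1\le a\le j$, so that $L^-=(-1)^jJ_{-\infty}$ by \eqref{eq:int}. The function $L_n^-$ agrees with the periodic function $L^-$ near the line $\Im w=\Im t-2\pi n$. Exactly one point $q_n$ of $\Sigma_1$ lies between the lines for $n$ and $n+1$. By Lemma \ref{le:euler}(3), $L_{n+1}^--L_n^-$ is $\pm2\pi i$ times a branch of $J_{q_n}$, plus a linear combination of branches of $J_q$ with $q\in\Sigma_2\cup\dots\cup\Sigma_j$.

For $m\ge0$, apply Lemma \ref{le:comm} to this branch $G$ of $J_{q_m}$. Take $p_1=q_m$, and let $\gamma$ begin by retracing the path along which $G$ was continued from $q_m$ to $u_0$. Then
\[(\mu_1-1)G=(e^{-2\pi i(s_1+\dots+s_j)}-1)G,\]
and the hypotheses of Lemma \ref{le:comm} hold by Lemma \ref{le:euler}(2). The resulting loop $\kappa_m\coloneqq\omega_j$ lies in $H_-\cap N(q_m)$, so it fixes all branches of $J_q$ for $q\ne q_m$. Hence
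\begin{equation}\label{eq:left}
(\kappa_m-1)(L_{n+1}^--L_n^-)=\delta_{mn}\,(e^{-2\pi i(s_1+\dots+s_j)}-1)\cdot\text{const}\cdot\prod_{a\le j}E_{s_a}(-y_a+2\pi i\nu_{a,n}),
\end{equation}
again with a nonzero constant and integers $\nu_{a,n}$.

\textbf{Step 4.} Let $\bs$ be arbitrary, with no $s_m\in\ZZ_{\le0}$. Write down \eqref{eq:right} and \eqref{eq:left} for the index $\bs+(2e,\dots,2e)$, where $e$ is a large integer. By Lemma \ref{le:cont}, both sides of each identity are holomorphic germs in all the variables $y$. Each identity involves fixed loops, and remains valid with the same constant at all generic points near the base point. It is thus an identity of germs in $y$, and we may apply $\prod_m(\partial/\partial y_m)^{2e}$ to it. The functions $L^+$ and $L_n^-$ depend only on $y_1,\dots,y_j$, and $E_\sigma'=E_{\sigma-1}$. We therefore obtain \eqref{eq:right} and \eqref{eq:left} for $\bs$ itself. No factor $E_{s_m}$ vanishes, because $s_m\notin\ZZ_{\le0}$.

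For $j=0$, equation \eqref{eq:right} reads $(\kappa_0'-1)F=(1-ce^{\pi i(|\bs|-d)})\Pi_0'$. This proves (1).

For (2), note that $H_-$ fixes $\Pi_n'$. Divide column $n$ of the matrix $\bigl((\kappa_m-1)(\kappa_n'-1)F\bigr)_{m,n\ge0}$ by $\Pi_n'$, and take differences of consecutive columns. These operations do not increase the rank. By \eqref{eq:right}, the result is $-ce^{\pi i\theta}$ times the matrix \eqref{eq:left}, which is diagonal with nonzero diagonal entries. This proves Lemma \ref{le:mono}, and with it Theorem \ref{th:converse}. \qed

\end{document}
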